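\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Equationally Noetherian Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear groups and hyperbolic groups are equationally noetherian, but a finitely generated infinite simple group is neither linear nor hyperbolic. We prove that finitely generated infinite simple groups can be equationally noetherian. In fact, every non-cyclic torsion-free hyperbolic group has continuum many quotients that are equationally noetherian torsion-free Tarski monsters. These quotients are direct limits of hyperbolic groups, chosen so that the solutions of any one finite system lift to a fixed term of the sequence.
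\end{abstract}

\tableofcontents

\section{Introduction}

In 1986, V. Guba proved that over a free group, every system of equations in finitely many variables has the same solutions as one of its finite subsystems (\cite{Guba}). A group with this property is called \emph{equationally noetherian}. The property is the analogue of Hilbert's basis theorem, and algebraic geometry over groups is built on it (\cite{Bryant,BMR}).

Linear groups are equationally noetherian by Hilbert's theorem. Z. Sela proved the property for torsion-free hyperbolic groups by geometric means (\cite{Sela}). His method was extended to all hyperbolic groups by Reinfeldt and Weidmann (\cite{RW}), to groups that are hyperbolic relative to equationally noetherian subgroups by Groves and Hull (\cite{GH}), and to free Burnside groups of large odd exponent by Coulon and Sela (\cite{CS}). It is known that finitely generated equationally noetherian groups need not be residually finite (\cite{Val}).

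This leaves the question whether a finitely generated infinite \emph{simple} group can be equationally noetherian. To our knowledge no example was known. The two main sources of examples cannot supply one, since finitely generated linear groups are residually finite, and acylindrically hyperbolic groups have many normal subgroups. We answer the question affirmatively.

\begin{thm*}
(Main Theorem). Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, and let $B\subset\Gamma\setminus\{1\}$ be finite. There are continuum many pairwise non-isomorphic quotients $G$ of $\Gamma$, in which the elements of $B$ stay non-trivial, so that:
\begin{enumerate}
\item $G$ is a $2$-generated infinite simple group with property (T), and each of its proper non-trivial subgroups is infinite cyclic.
\item $G$ is equationally noetherian.
\end{enumerate}
\end{thm*}

The idea of the proof is taken from S. Massalha's work on sentences over random groups. Solutions of a fixed finite system lift from a random group to the free group (\cite{KS,MasI}). In \cite[Section 2]{MasII}, Massalha lists all the finite systems and imposes their lifting one after another, along an ascending sequence of groups. A limit group over the sequence can then be studied through the lifted homomorphisms, and the usual descending chain arguments apply, although the hyperbolicity constants are unbounded.

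We apply this idea to a sequence of epimorphisms $\Gamma_1\to\Gamma_2\to\cdots$ with direct limit $G$. The sequence has the \emph{lifting property} if for every f.p. (finitely presented) group $P$ there is an $n$ so that every homomorphism $P\to G$ lifts to $\Gamma_n$. A f.g. (finitely generated) group $L$ is \emph{finitely determined} over $G$ if there is an epimorphism $P\to L$, with $P$ f.p., through which every homomorphism $P\to G$ factors.

\begin{thm*}
Let $G$ be the direct limit of a sequence of epimorphisms of torsion-free hyperbolic groups that has the lifting property. Assume that the abelian subgroups of $G$ are f.g. Then $G$ is equationally noetherian if and only if every f.g. subgroup of $G$ is finitely determined over $G$.
\end{thm*}

This does not follow formally from the noetherianity of the groups $\Gamma_n$. An infinite system has an equivalent finite subsystem over $\Gamma_n$, but that subsystem may lift only to a later term, over which a larger subsystem is needed, and so on. We use the lifts in a different way: they give the limit groups over $G$ actions on real trees.

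The closest earlier construction is that of Coulon, Fournier-Facio and Ho (\cite{CFH}). They lift homomorphisms through small cancellation quotients, and obtain torsion-free Tarski monsters with the positive theory of a free group. Our Theorem \ref{thm:lift} is a version of their lifting theorem, and we prove it only to keep the paper self-contained. The monsters themselves go back to Ol'shanskii (see \cite{Ols}). The new part of the paper is the noetherianity of the limit.

The sections are arranged as follows.

In Section \ref{sec:lift}, we construct one step of the sequence: a quotient that puts a given element into a given subgroup, and through which a given finite system lifts.

In Section \ref{sec:limit}, we restate noetherianity in terms of limit groups over $G$, and describe the real trees that are obtained from lifts.

Sections \ref{sec:short} and \ref{sec:quot} contain the shortening argument of Rips and Sela (\cite{RS}), in a form that allows the target to vary. As in \cite{Sela,RW,GH}, we approximate a limit group by f.p. graphs of groups.

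In Section \ref{sec:noeth}, we prove the second theorem above, and in Section \ref{sec:main} we deduce the Main Theorem.

\section{Lifting Solutions from Small Cancellation Quotients}\label{sec:lift}

In this section, we fix a torsion-free hyperbolic group $\Gamma$ with a Cayley graph $X$, a non-cyclic subgroup $H\leq\Gamma$, and an element $a\in\Gamma$.

\begin{thm}\label{thm:lift}
Let $P$ be a f.p. group, and let $B\subset\Gamma\setminus\{1\}$ be finite. There is a non-injective epimorphism $\Gamma\to\bar\Gamma$ onto a torsion-free hyperbolic group, so that:
\begin{enumerate}
\item The image of $a$ lies in the image of $H$.
\item The elements of $B$ have non-trivial images.
\item Every homomorphism $P\to\bar\Gamma$ lifts to $\Gamma$.
\end{enumerate}
\end{thm}

\subsection{The Relator}

Given $r\in\Gamma$, let $R$ be a shortest word that represents a conjugate of $r$, and let $l$ be its length. The \emph{axes} are the translates of the path $\cdots RRR\cdots$ through $1$, indexed by $\Gamma/\langle R\rangle$. They are $l$-local geodesics, and hence uniform quasi-geodesics when $l$ is large. The stabilizer of an axis $Y$ is generated by a conjugate $r_Y$ of $r$, which shifts $Y$ by $l$.

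An \emph{object} is an axis or a vertex of $X$. We denote the nearest point projection to an axis $Y$ by $\pi_Y$, and we put $d_Y(Z,Z')=\diam\pi_Y(Z\cup Z')$, measured along $Y$.

\begin{lem}\label{lem:relator}
There is a sequence of elements $r\in HaH$, along which $l\to\infty$ and $\diam\pi_Y(Y')=o(l)$ uniformly over distinct axes $Y,Y'$.
\end{lem}

\begin{proof}
Choose $1\neq u\in H$, and let $E$ be the maximal cyclic subgroup that contains $u$. Choose $v\in H\setminus E$ and $b\in\{a,av\}\setminus E$. For $m\geq3$ and large $q$, put
\[
r=u^{(m+1)q}\,v\,u^{(m+2)q}\,v\cdots v\,u^{2mq}\,b\,.
\]
Since $E$ is malnormal and quasiconvex, distinct cosets of $E$ have uniformly bounded projections to each other. Hence the periodic path spelled by this expression is a uniform quasi-geodesic, at bounded Hausdorff distance from an axis. In each period it follows $m$ cosets of $E$, and it has bounded projection to every coset that it does not follow. The $m$ lengths are comparable within a factor of about $2$, and their pairwise differences tend to infinity with $q$.

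Suppose that the path and its $g$-translate fellow travel for five times the largest of these lengths. Then $g$ carries two consecutive cosets of the path to two consecutive cosets that are followed for the same lengths, up to a bounded error. So some $r^kg$ stabilizes two distinct cosets of $E$, and malnormality gives $g\in\langle r\rangle$. Thus distinct axes have projections of diameter $O(l/m)$. Now let $m\to\infty$, with $q$ large in terms of $m$.
\end{proof}

From now on $r$ runs along this sequence, and all the $o(l)$ terms are uniform. Let $N$ be the normal closure of $r$, and put $\bar\Gamma=\Gamma/N$ and $\bar X=X/N$. By the hyperbolicity of $X$, distinct axes $Y,Y'$ and a third object $Z$ satisfy
\begin{equation}\label{eq:B}
\min\{d_Y(Y',Z),\,d_{Y'}(Y,Z)\}=o(l)\,.
\end{equation}
Lemma \ref{lem:relator} says that $r$ is not a proper power, and that its small cancellation parameter tends to $0$. We use the following part of small cancellation theory over hyperbolic groups. Its second assertion is Greendlinger's lemma.

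\begin{thm}\label{thm:sc}
(\cite[Sections 6, 7]{Ols}; see also \cite[Sections 4--6]{Osin}). For large $l$, the group $\bar\Gamma$ is torsion-free and hyperbolic. For every $1\neq\kappa\in N$ and every vertex $x$, some axis $Y$ satisfies $d_Y(x,\kappa x)\geq l-o(l)$.
\end{thm}

In particular, parts 1 and 2 of Theorem \ref{thm:lift} hold for large $l$.

\subsection{Projections to Circles}

The \emph{objects of $\bar X$} are the $N$-orbits of objects of $X$. They are the vertices of $\bar X$, and the \emph{circles} $\bar Y=Y/\langle r_Y\rangle$, which have length $l$ and are mapped into $\bar X$. The group $\bar\Gamma$ acts freely on them.

Let $Z,Z'$ be objects of $X$ in different $N$-orbits. We call the pair \emph{tame} if $d_Y(Z,Z')\leq0.9\,l$ for every axis $Y\neq Z,Z'$. We call it \emph{closest} if $d(Z,Z')\leq d(Z,\kappa Z')$ for all $\kappa\in N$. A closest pair satisfies
\begin{equation}\label{eq:half}
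d_Y(Z,Z')\leq l/2+o(l)\qquad(Y\neq Z,Z')\,,
\end{equation}
since otherwise one of $r_Y^{\pm1}Z'$ is closer to $Z$.

For a circle $C=\bar Y$ and an object $\bar Z\neq C$, let $\pi_C(\bar Z)\subset C$ be the union of the images of $\pi_Y(Z)$, over all lifts $Z$ for which $(Y,Z)$ is tame. We define $d_C$ as before, using the metric of the circle. A vertex is regarded as a one-point space, to which everything projects.

\begin{lem}\label{lem:circles}
Fix $\eta>0$. For large $l$, the following hold.
\begin{enumerate}
\item Every $\pi_C(\bar Z)$ has diameter $o(l)$. Also $d_C(\bar Z,\bar Z')=o(l)$ when $\bar Z,\bar Z'$ are adjacent vertices, or a circle and one of its vertices.
\item If $d_C(\bar Z_1,\bar Z_2)\geq\eta l$, then $d_{\bar Z_1}(C,\bar Z_2)=o(l)$.
\item Given $\bar Z_1,\bar Z_2$, only finitely many circles $C$ satisfy $d_C(\bar Z_1,\bar Z_2)\geq\eta l$.
\item If $(Z,Z')$ is closest, and a further axis $Y$ satisfies $d_Y(Z,Z')\geq\eta l$, then $\bar Y\neq\bar Z,\bar Z'$ and $d_Y(Z,Z')=d_{\bar Y}(\bar Z,\bar Z')+o(l)$.
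\end{enumerate}
\end{lem}

\begin{proof}
Write $C=\bar Y$.

1. Let $x,x'$ be lifts of one vertex, both tame with $Y$. Powers of $r_Y$ preserve tameness, so we may assume that $d_Y(x,x')\leq l/2+o(l)$. If $x\neq x'$, Theorem \ref{thm:sc} gives an axis $Y'$ with $d_{Y'}(x,x')\geq l-o(l)$, and necessarily $Y'\neq Y$. By tameness, both $d_{Y'}(Y,x)$ and $d_{Y'}(Y,x')$ are at least $0.1\,l-o(l)$. By (\ref{eq:B}), both $x$ and $x'$ project to $Y$ within $o(l)$ of $\pi_Y(Y')$. This proves the diameter bound for vertices.

If $Z$ is an axis that is tame with $Y$, then every vertex of $\bar Z$ has a lift on $Z$ that is tame with $Y$, namely a lift within $l/2$ of $\pi_Z(Y)$. If $(Y,x)$ is closest, then the neighbours of $x$ are tame with $Y$, by (\ref{eq:half}). The other assertions follow.

2. Choose lifts $Z_1,Z_2$ closest to $Y$, and apply a power of $r_Y$ to $Z_2$, so that
\[
\eta l-o(l)\leq d_Y(Z_1,Z_2)\leq l/2+o(l)\,.
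\]
Any further axis $Y'$ projects to $Y$ far from one of the $Z_i$, and for that $i$ we have $d_{Y'}(Y,Z_i)=o(l)$ by (\ref{eq:B}). With (\ref{eq:half}), this gives $d_{Y'}(Z_1,Z_2)\leq l/2+o(l)$. So $(Z_1,Z_2)$ is tame, and so is $(Z_1,Y)$. If $Z_1$ is an axis, then $d_{Z_1}(Y,Z_2)=o(l)$ by (\ref{eq:B}), and part 1 gives the claim. If it is a vertex, there is nothing to prove.

3. Fix an edge path from $\bar Z_1$ to $\bar Z_2$. By part 1, for each such circle $C$ the path has a vertex $x$ with $d_C(x,\bar Z_i)\geq\eta l/3$ for $i=1,2$. Suppose that one vertex $x$ serves two circles $C,C'$. For some $i$ we have $d_{C'}(C,\bar Z_i)\geq\eta l/2$. By part 2, $d_C(C',\bar Z_i)=o(l)$, and hence $d_C(C',x)\geq\eta l/4$. Symmetrically $d_{C'}(C,x)\geq\eta l/4$, which contradicts part 2.

4. A shortest geodesic from $Z$ to $Z'$ follows $Y$ for a length of at least $\eta l-o(l)$. So $Y$ is closer to each of $Z,Z'$ than they are to each other, and $\bar Y\neq\bar Z,\bar Z'$. By (\ref{eq:B}), $d_{Z'}(Y,Z)=o(l)$ if $Z'$ is an axis. For any further axis $Y'$, one of $d_{Y'}(Y,Z)$ and $d_{Y'}(Y,Z')$ is $o(l)$, so both are at most $l/2+o(l)$ by (\ref{eq:half}). Hence $(Y,Z)$ is tame, and symmetrically so is $(Y,Z')$. Since $d_Y(Z,Z')\leq l/2+o(l)$, passing to the circle changes this distance by $o(l)$.
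\end{proof}

\subsection{The Construction of the Lift}

We use the standard paths of Bestvina, Bromberg, Fujiwara and Sisto in the projection complex of \cite{BBF}. They play the role that canonical representatives play in \cite{RScan}.

\begin{thm}\label{thm:BBFS}
(\cite[Sections 3, 4]{BBFS}). There is an absolute constant $c\geq1$ with the following property. Let a group act on a family of metric spaces with equivariant projections $\pi_C(Z)\subset C$, and let $\theta>0$. Assume that:
\begin{itemize}
\item every projection has diameter at most $\theta$;
\item for distinct $C,Z,Z'$, if $d_C(Z,Z')>\theta$ then $d_Z(C,Z')\leq\theta$;
\item for all $Z,Z'$, only finitely many $C$ satisfy $d_C(Z,Z')>\theta$.
\end{itemize}
Then any two members are joined by a finite sequence of members, their standard path, chosen equivariantly and compatibly with reversal, so that:
\begin{enumerate}
\item Consecutive members $Z,Z'$ satisfy $d_C(Z,Z')\leq c\theta$ for all other $C$.
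\item A triangle of standard paths reduces, by cyclic cancellation of backtracks, to a closed path of length at most $c$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
It remains to prove part 3. Present $P$ with $t\geq1$ relations of the form $s_1s_2=s_3$. Fix $\eta>0$ with $20c^2(c+1)t\eta<1$, and put $D=c(c+1)\eta l$. By Lemma \ref{lem:circles}, Theorem \ref{thm:BBFS} applies to the objects of $\bar X$ with $\theta=\eta l$, for large $l$.

For every two objects that are consecutive in some standard path, choose a \emph{bridge}: the image in $\bar X$ of a shortest geodesic between a closest pair of lifts. Since $\bar\Gamma$ acts freely on objects and has no involutions, the choice can be made equivariantly and compatibly with reversal. By part 4 of Lemma \ref{lem:circles}, a lift of a bridge has projection of diameter at most $c\eta l+o(l)$ to every axis. (To the axes at its two ends, the projection is bounded.)

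Mark one letter of $R$. This marks one edge in every circle. A path of objects now defines an edge path in $\bar X$: follow the bridges, and join consecutive bridges on a circle by the arc that avoids the marked edge. A backtrack of objects gives a backtrack of edges, because a circle without an edge is a segment. For $g\in\bar\Gamma$, let $\lambda(g)\in\Gamma$ be the label of the edge path defined by the standard path from $1$ to $g$. It is a lift of $g$.

Let $f:P\to\bar\Gamma$ be a homomorphism. Each relation $s_1s_2=s_3$ gives a triangle of standard paths with corners $1,f(s_1),f(s_3)$. It reduces to a closed path with at most $c$ bridges, which does not depend on the marked letter. Over all the relations, the endpoints of these bridges occupy at most $2ct$ positions in the cyclic word $R$. By the choice of $\eta$, we can mark a letter at distance more than $2D$ from all of these positions.

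We claim that $s\mapsto\lambda(f(s))$ then satisfies every relation. Otherwise, one of the reduced closed paths lifts to a path in $X$ from a vertex $x$ to $\kappa x$, with $1\neq\kappa\in N$. This path consists of at most $c$ lifted bridges and at most $c$ arcs of axes. Let $Y$ be any axis. The pieces that are not arcs of $Y$ move the projection to $Y$ by at most $D$ in total.

The marked edges cut $Y$ into intervals of length less than $l$. Each of our arcs on $Y$ lies in one interval, and its endpoints are more than $2D$ away from the ends of that interval. Hence all these arcs lie in the same interval, and
\[
d_Y(x,\kappa x)\leq\max\{D,\;l-3D\}+o(l)\,.
\]
This holds for every $Y$, and contradicts Theorem \ref{thm:sc} for large $l$. The required size of $l$ does not depend on $f$.
\end{proof}

\section{Limit Groups over Sequences with the Lifting Property}\label{sec:limit}

Until the end of Section \ref{sec:noeth}, we fix a sequence of epimorphisms $\Gamma_1\to\Gamma_2\to\cdots$ of torsion-free hyperbolic groups that has the lifting property, and we denote its direct limit by $G$. All word metrics come from one finite generating set of $\Gamma_1$. We also fix a non-principal ultrafilter $\omega$, to which ``almost all'' refers.

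The groups $\Gamma_n$ are CSA: the centralizer of every non-trivial element is abelian and malnormal. Being torsion-free and CSA is expressed by universal sentences. So it passes to $G$, to ultraproducts, and to their subgroups.

\subsection{Finitely Determined Groups}

\begin{defn}
A \emph{$G$-limit group} is a f.g. group that embeds in the ultrapower $G^\omega$.
\end{defn}

If $F$ is a f.g. free group, then $F/K$ is a $G$-limit group exactly when $K$ is a pointwise limit of kernels of homomorphisms $F\to G$. We call such a $K$ a \emph{limit kernel}. The limit kernels form a closed subset of $2^F$, so the union of a chain of limit kernels is a limit kernel.

\begin{lem}\label{lem:fd}
\begin{enumerate}
\item The group $F/K$ is finitely determined if and only if there is a finite set $K_0\subset K$, so that every homomorphism $F\to G$ that kills $K_0$ kills $K$.
\item If every $G$-limit group is finitely determined, then $G$ is equationally noetherian.
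\item Let $K$ be the union of a chain of limit kernels. If $F/K$ is finitely determined, then $K$ is a member of the chain.
\item The fundamental group of a finite graph of finitely determined groups with f.g. edge groups is finitely determined.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $P\to F/K$ be as in the definition. Since $P$ is f.p., this map lifts to an epimorphism $P\to F/\langle\langle K_0\rangle\rangle$ for a large enough finite set $K_0\subset K$. This $K_0$ is as required. The converse is clear.

2. Replacing the generators of $G$ by new variables, it suffices to treat a system $\Sigma=\{w_1,w_2,\dots\}\subset F$ without coefficients. If no finite subsystem is equivalent to $\Sigma$, choose $h_i:F\to G$ that kills $w_1,\dots,w_i$ but not $\Sigma$. A subsequence of the kernels converges to a limit kernel $K\supset\Sigma$. By part 1, the $h_i$ in this subsequence eventually kill $K$, a contradiction.

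3. Some member $K'$ of the chain contains $K_0$. Homomorphisms whose kernels converge to $K'$ eventually kill $K_0$, and hence kill $K$. So $K\subset K'$.

4. Take the free product of the f.p. groups that determine the vertex groups with the free group on the stable letters, and impose lifts of the finitely many edge relations.
\end{proof}

\subsection{Limit Actions of Lifted Sequences}

For $1\neq g\in\Gamma_n$, let $\|g\|>0$ be its stable translation length. Let $A_g$ be a geodesic line that joins its two fixed points at infinity, chosen to be the same for commuting elements. By standard properties of torsion-free hyperbolic groups, there is a constant $\delta_n\geq1$ so that:
\begin{itemize}
\item the Cayley graph of $\Gamma_n$ is $\delta_n$-hyperbolic;
\item $g$ acts on $A_g$ as a translation by $\|g\|$, up to an error $\delta_n$;
\item $d(x,gx)\geq\|g\|+2d(x,A_g)-\delta_n$ for all $x$;
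\item if $g,h$ do not commute, the $D$-neighbourhoods of $A_g$ and $A_h$ meet in a set of diameter at most $\delta_n(1+D+\|g\|+\|h\|)$.
\end{itemize}

Let $(n_j)$ be any sequence of indices, and let $\Gamma^*$ be the ultraproduct of the groups $\Gamma_{n_j}$. Let $L$ be a group with a finite generating set $S$. The \emph{length} of a homomorphism $\psi:L\to\Gamma^*$ is the sequence
\[
|\psi|_j=\min_{x\in\Gamma_{n_j}}\sum_{s\in S}d(x,\psi(s)_j\,x)\,,
\]
which is well defined up to equality for almost all $j$. We call $\psi$ \emph{divergent} if $\lim_\omega|\psi|_j/\delta_{n_j}=\infty$.

Let $\psi$ be divergent. Rescale the Cayley graph of $\Gamma_{n_j}$ by $1/|\psi|_j$, and base it at a point that realizes the minimum. The ultralimit $T_\omega$ is a real tree. The subgroup $\Gamma^*_b\leq\Gamma^*$ of the elements that move the base points by $O(|\psi|_j)$ acts on $T_\omega$, and contains $\psi(L)$. The function $y\mapsto\sum_{s\in S}d(y,\psi(s)y)$ has minimum $1$ on $T_\omega$. In particular, $L$ has no global fixed point.

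\begin{lem}\label{lem:lines}
Let $1\neq g\in\Gamma^*_b$ fix a point of $T_\omega$.
\begin{enumerate}
\item The fixed set of $g$ is a line.
\item If $1\neq h\in\Gamma^*_b$ fixes a non-degenerate arc of this line, then $h$ commutes with $g$ and has the same fixed line.
\item For any points $p,y$ of this line, there is $k\in\Gamma^*_b$ that commutes with $g$ and satisfies $kp=y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=(g_j)$. By the third property of $\delta_n$, we have $\lim_\omega\|g_j\|/|\psi|_j=0$, and every fixed point lies on the limit of the lines $A_{g_j}$. By the second property, $g$ fixes all of this limit line. The fourth property gives part 2. For part 3, take $k=(g_j^{m_j})$ for suitable integers $m_j$. This is possible because the $\|g_j\|$ are positive and negligible compared with $|\psi|_j$.
\end{proof}

\section{Shortening over a Sequence of Hyperbolic Groups}\label{sec:short}

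We keep the notation of the previous section, and recall two facts about real trees. The first is the case of Guirardel's structure theorem that we need.

\begin{thm}\label{thm:rips}
(\cite[Theorem 5.1]{Gui}). Let a f.g. torsion-free, non-cyclic, freely indecomposable group act minimally and non-trivially on a real tree $T$. Assume that tripod stabilizers are trivial, and that an arc with non-trivial stabilizer has the same stabilizer as each of its non-degenerate subarcs. Then $T$ is covered by an invariant family of closed subtrees, so that distinct members share at most one point, and every arc is covered by finitely many members. Each member $Y$, with stabilizer $Q$, is of one of the following types:
\begin{enumerate}
\item Simplicial: $Q$ acts simplicially on the simplicial tree $Y$.
\item Axial: $Y$ is a line, and $Q$ acts on it through a f.g. group with dense orbits.
\item Surface: $Q$ is the fundamental group of a compact surface, and $Y$ is dual to an arational measured foliation on it.
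\end{enumerate}
\end{thm}

In the surface case, the $Q$-orbits in $Y$ are dense, arc stabilizers are trivial, and the non-trivial point stabilizers in $Q$ are the boundary subgroups.

\begin{thm}\label{thm:surface}
(\cite[Section 5]{RS}; see also \cite{RW}). In the surface case, let $y\in Y$, let $\epsilon>0$, and let $\Phi\subset Q$ be finite. There is an automorphism $\alpha$ of $Q$, which restricts to a conjugation on every boundary subgroup, so that $d(y,\alpha(h)y)<\epsilon$ for all $h\in\Phi$.
\end{thm}

\begin{defn}
A subgroup of $L$ is \emph{rigid} if it is non-abelian, and fixes a vertex whenever $L$ acts without inversions on a simplicial tree with abelian edge stabilizers.
\end{defn}

The shorter homomorphism in the next theorem is not required to be injective. This lets us treat the axial and the simplicial cases together.

\begin{thm}\label{thm:short}
Let $L$ be f.g., non-abelian and freely indecomposable, and let $\psi:L\to\Gamma^*$ be injective and divergent. There is a homomorphism $\sigma:L\to\Gamma^*$ so that:
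\begin{enumerate}
\item $|\sigma|_j<|\psi|_j$ for almost all $j$.
\item On every rigid subgroup of $L$, the maps $\sigma$ and $\psi$ differ by a conjugation in $\Gamma^*$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T\subset T_\omega$ be the minimal $L$-invariant subtree. Choose a finite subtree of $T$ that meets the axis or the fixed set of every $s\in S$, and let $y_0$ be the projection of the base point to it. This projection increases the displacement of no generator, so $\sum_{s\in S}d(y_0,sy_0)=1$.

By Lemma \ref{lem:lines}, Theorem \ref{thm:rips} applies to $T$. We replace each simplicial member of the covering by its edges, subdivided so that there are no inversions. Choose a member $Y$ that shares a non-degenerate arc with one of the segments $[y_0,sy_0]$, and let $Q$ be its stabilizer.

Suppose that $Y$ is an edge or an axial line, and let $K$ be its pointwise stabilizer. By Lemma \ref{lem:lines}, $K$ is abelian, and it is normal in $Q$. If $K\neq1$, then $Q$ is abelian by the CSA property. If $K=1$, then $Q$ is trivial or is a torsion-free group of isometries of a line, and again it is abelian. In either case $Q/K$ is a f.g. group of translations, so $Q=K\times\mathbb Z^m$ for some $m\geq0$. We refer to this as the \emph{abelian case}.

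\emph{A splitting of $L$.} Call two points of $T$ equivalent if the segment between them shares no non-degenerate arc with a translate of $Y$. Form the bipartite graph whose vertices are the equivalence classes and the translates of $Y$, in which a translate is joined to the class of each of its points. Since distinct translates share at most one point, and an arc runs along only finitely many of them, this graph is a simplicial tree $\mathcal S$. Its edge stabilizers are the conjugates of the point stabilizers of the action of $Q$ on $Y$, and so they are abelian.

In the abelian case we have $K\neq1$. Otherwise $\mathcal S$ has trivial edge stabilizers, and $L$ fixes a vertex of it. That vertex is not a translate of $Y$ because $L$ is non-abelian, and it is not a class because $T$ is minimal.

Every rigid subgroup $V$ preserves a class. If not, $V$ is conjugate into $Q$, and we are in the surface case. The tree $\mathcal S$ can then be refined using any essential simple closed curve on the surface. These curves fill the surface, and $V$ is elliptic in all the refinements. So $V$ is trivial or peripheral, which is impossible.

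\emph{Deforming $\psi$.} Suppose that we are given a homomorphism $\sigma_Q:Q\to\Gamma^*_b$ and elements $k_p\in\Gamma^*_b$, for $p\in Y$, so that
\begin{equation}\label{eq:local}
k_{hp}=\sigma_Q(h)\,k_p\,\psi(h)^{-1}\qquad(h\in Q,\ p\in Y)\,.
\end{equation}
A segment $[x,x']\subset T$ runs along translates of $Y$ in successive maximal arcs $h_i[p_i,q_i]$, with $p_i,q_i\in Y$. Put
\[
\beta(x,x')=\prod_i\psi(h_i)\,k_{p_i}^{-1}k_{q_i}\,\psi(h_i)^{-1}\,.
\]
By (\ref{eq:local}), this does not depend on the choice of the $h_i$. It satisfies
\[
\beta(x,x')\beta(x',x'')=\beta(x,x'')\,,\qquad\beta(hx,hx')=\psi(h)\beta(x,x')\psi(h)^{-1}\,.
\]
Hence $\sigma(h)=\beta(y_0,hy_0)\psi(h)$ defines a homomorphism on $L$. If $h$ preserves the class of $x$, then $\beta(x,hx)=1$, and $\sigma(h)=\beta(y_0,x)\psi(h)\beta(y_0,x)^{-1}$. This gives part 2.

Now take the arcs $h_i[p_i,q_i]$ of the segment $[y_0,sy_0]$. Move each complementary subsegment by $\beta(y_0,x)$, where $x$ is any of its points. The moved subsegments lead from $y_0$ to $\sigma(s)y_0$, with gaps of lengths $d(k_{p_i}p_i,k_{q_i}q_i)$. So
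\[
d(y_0,\sigma(s)y_0)\leq d(y_0,sy_0)-\sum_id(p_i,q_i)+\sum_id(k_{p_i}p_i,k_{q_i}q_i)\,.
\]
Let $\Omega\subset Y$ be the finite set of all the points $p_i,q_i$, for all $s\in S$. It is not empty, by the choice of $Y$. Fix $y\in Y$. For part 1 it suffices to find, for every $\epsilon>0$, data (\ref{eq:local}) with $d(k_pp,y)<2\epsilon$ for all $p\in\Omega$.

To define such data, it is enough to give $\sigma_Q$, and for one point $p$ in each $Q$-orbit, an element $k_p$ that conjugates $\psi$ to $\sigma_Q$ on the stabilizer $Q_p$.

\emph{The abelian case.} Here $Q_p=K$ for all $p$. Let $\sigma_Q$ be equal to $\psi$ on $K$, and trivial on $\mathbb Z^m$. By Lemma \ref{lem:lines}, for each orbit representative $p$ there is $k_p$ that centralizes $\psi(K)$ and satisfies $k_pp=y$. Then $k_{hp}hp=\sigma_Q(h)y=y$ for all $h\in Q$.

\emph{The surface case.} Write the points of $\Omega$ as $hp$, with $p$ an orbit representative. Let $\Phi$ consist of these elements $h$, and of generators of the stabilizers of these points $p$. Take $\alpha$ from Theorem \ref{thm:surface}, and put $\sigma_Q=\psi\circ\alpha$ and $k_p=\psi(u_p)$, where $u_p\in Q$ is chosen as follows. If $Q_p=1$, we choose $u_p$ with $d(u_pp,y)<\epsilon$. If $Q_p=\langle b\rangle\neq1$, we choose $u_p$ with $\alpha(b)=u_pbu_p^{-1}$. Then $u_pp$ is the only point of $Y$ that is fixed by $\alpha(b)$, so it is the midpoint of $[y,\alpha(b)y]$, and it lies within $\epsilon$ of $y$ when $b\in\Phi$. Therefore, for $hp\in\Omega$, the point $k_{hp}hp=\alpha(h)u_pp$ lies within $2\epsilon$ of $y$.
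\end{proof}

\section{The Construction of Shortening Quotients}\label{sec:quot}

In this section, we fix a non-abelian freely indecomposable $G$-limit group $L$. Since $L$ is f.g., torsion-free and CSA, the tree of cylinders of its abelian JSJ decomposition gives the following.

\begin{thm}\label{thm:JSJ}
(\cite[Theorem 9.5]{GL}). The group $L$ is the fundamental group of a finite acylindrical graph of groups $\Lambda$, possibly a single vertex, with non-trivial abelian edge groups. Every edge joins an abelian vertex group to a non-abelian one. Every non-abelian vertex group is either rigid, or is the fundamental group of a compact surface, with the incident edge groups contained in boundary subgroups.
\end{thm}

\subsection{Finitely Presented Approximations}

At this point the edge groups of $\Lambda$ are not known to be f.g. Since $L$ is f.g., each vertex group is generated by a finite set together with its incident edge groups. We define graphs of groups $\Lambda_j$, over the same graph, as follows:
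\begin{itemize}
\item Each edge group $L_e$ is exhausted by an increasing sequence of non-trivial f.g. subgroups $L_e^j$. The sequence is constant if $L_e$ is f.g.
\item An abelian vertex group $A$ is replaced by the subgroup $A^j$ generated by its finite set and by the incident groups $L_e^j$.
\item Surface vertex groups are not changed.
\item A rigid vertex group $V$ is written as a direct limit of f.p. groups $V^j$, with compatible homomorphisms $L_e^j\to V^j$ that lift the edge inclusions. Large finite parts of a presentation of $V$ provide such groups.
\end{itemize}
The groups $W_j=\pi_1(\Lambda_j)$ are f.p., and their direct limit is $L$. Hence any sequence of homomorphisms $\psi_j:W_j\to\Gamma_{n_j}$ induces a homomorphism $\psi:L\to\Gamma^*$. We call two homomorphisms $W_j\to\Gamma_{n_j}$ \emph{related} if they differ by a conjugation on each group $V^j$.

\begin{lem}\label{lem:approx}
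Let $(\psi_j)$ induce an injective homomorphism $\psi:L\to\Gamma^*$. Let $\sigma:L\to\Gamma^*$ differ from $\psi$ by a conjugation on each rigid vertex group. Then $\sigma$ is induced by homomorphisms $\sigma_j:W_j\to\Gamma_{n_j}$ that are related to $\psi_j$.
\end{lem}

\begin{proof}
We regard each edge group as a subgroup of its abelian vertex group. The edge relations are then $x=t_e\iota_e(x)t_e^{-1}$, where $\iota_e$ is the inclusion into the other vertex group, and $t_e=1$ on a maximal tree. We define $\sigma_j$ for almost all $j$, and put $\sigma_j=\psi_j$ for the other $j$.

Let $\sigma_j(t_e)$ be representatives of $\sigma(t_e)$, trivial on the maximal tree. On a rigid vertex group $V$ we have $\sigma=g_V\psi g_V^{-1}$, and we put $\sigma_j=g_{V,j}\psi_jg_{V,j}^{-1}$ on $V^j$. The surface vertex groups, and the abelian vertex groups with no rigid neighbour, are f.p. and do not depend on $j$. On them we take any homomorphisms that represent $\sigma$.

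Let $A$ be an abelian vertex group with a rigid neighbour. Fix $1\neq a\in A^1$, let $Z$ be the centralizer of $\psi(a)$, and let $Z_j$ be the centralizer of $\psi_j(a)$. The group $Z$ is the ultraproduct of the $Z_j$. For almost all $j$, the group $Z_j$ is abelian and contains $\psi_j(A^j)$.

For an edge $e$ from $A$ to a rigid vertex group $V$, put
\[
u_{e,j}=\sigma_j(t_e)\,g_{V,j}\,\psi_j(t_e)^{-1}\,,\qquad u_e=(u_{e,j})\,.
\]
Then $\sigma=u_e\psi u_e^{-1}$ on $L_e$. The relations of $e$ hold for $\sigma_j$ exactly when $\sigma_j=u_{e,j}\psi_ju_{e,j}^{-1}$ on $L_e^j$. Let $u=(u_j)$ be one of the elements $u_e$. Since $\sigma(A)$ is abelian, we have $u^{-1}\sigma(A)u\leq Z$. Since $Z$ is malnormal, $u^{-1}u_e\in Z$ for all these edges $e$.

It follows that $\chi(x)=u^{-1}\sigma(x)u\,\psi(x)^{-1}$ is a homomorphism $A\to Z$, which vanishes on the subgroup $A_0$ generated by these edge groups. The group $A/A_0$ is f.g. abelian, so $\chi$ is represented by homomorphisms $\chi_j:A/A_0\to Z_j$. We put
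\[
\sigma_j(x)=u_j\,\chi_j(x)\psi_j(x)\,u_j^{-1}\qquad(x\in A^j)\,.
\]
For almost all $j$ we have $u_j^{-1}u_{e,j}\in Z_j$, and then all the relations of the edges at rigid vertices hold. The other edge groups are cyclic and do not depend on $j$. They contribute finitely many relations, which hold for almost all $j$.
\end{proof}

\subsection{Embedding the Rigid Vertex Groups}

The next theorem is where the lifting property enters. Its role is that the term $\Gamma_{n_j}$ is fixed before the homomorphism from $W_j$ is chosen. So the homomorphism can be made as long as we wish compared with $\delta_{n_j}$.

\begin{thm}\label{thm:quot}
Either every rigid vertex group of $\Lambda$ embeds in $G$, or there is a non-injective epimorphism from $L$ onto a $G$-limit group that is injective on every rigid vertex group.
\end{thm}

\begin{proof}
Regard $L$ as a subgroup of $G^\omega$. Call a finite tuple \emph{bounded} if it is conjugate in $G^\omega$ into the diagonal subgroup $G$.

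Suppose that all the finite tuples in a rigid vertex group $V$ are bounded. Conjugate $V$ so that a non-commuting pair $x,y\in V$ lies in $G$. For $v\in V$, some $g\in G^\omega$ conjugates $(x,y,v)$ into $G$. The pair $x,y$ has trivial centralizer in $G$, so almost all the coordinates of $g$ are equal. Thus $g\in G$ and $v\in G$. Hence $V$ embeds in $G$.

So we may assume that some rigid vertex group $V$ contains a finite tuple $S_0$ that is not bounded. There are only finitely many conjugacy classes of tuples in $G$ of a given size and of bounded displacement. Hence the displacements of the coordinates of $S_0$, minimized over base points, tend to infinity along $\omega$. Choose the generating set $S$ of $L$ so that it contains $S_0$. After discarding finitely many $j$, we fix lifts of the elements of $S$ to $W_1$, with $S_0$ lifted to $V^1$.

By the lifting property, there is $n_j$ so that every homomorphism $W_j\to G$ lifts to $\Gamma_{n_j}$. Since $W_j$ is f.p., the map $W_j\to L\leq G^\omega$ is represented by a sequence of homomorphisms $W_j\to G$. Almost all of them give $S_0$ displacement at least $j\delta_{n_j}$. Almost all of them are also non-trivial on any given finite set of elements with non-trivial images in $L$. So we can choose one of them, $\bar\varphi_j$, for each $j$, so that $S_0$ has displacement at least $j\delta_{n_j}$, and the induced map $L\to G^\omega$ is injective.

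Let $\varphi_j:W_j\to\Gamma_{n_j}$ be a lift of $\bar\varphi_j$. Among the homomorphisms related to $\varphi_j$, let $\psi_j$ minimize the displacement of $S$, and let $\psi:L\to\Gamma^*$ be the induced map. Lifting does not decrease the displacement of $S_0$, and passing to a related homomorphism does not change it. Hence $\psi$ is divergent.

Let $\bar\psi:L\to G^\omega$ be the composition of $\psi$ with the natural map $\Gamma^*\to G^\omega$. On each rigid vertex group, $\bar\psi$ is conjugate to the map induced by $(\bar\varphi_j)$, and so it is injective there. Its image is a $G$-limit group.

If $\bar\psi$ were injective, then $\psi$ would be injective. Theorem \ref{thm:short} and Lemma \ref{lem:approx} would then give, for almost all $j$, a homomorphism that is related to $\psi_j$ and is strictly shorter. This contradicts the choice of $\psi_j$. So $\bar\psi$ is the required epimorphism.
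\end{proof}

\section{Noetherianity of the Direct Limit}\label{sec:noeth}

In this section, we assume that the abelian subgroups of $G$ are f.g.

\begin{defn}
The \emph{constructible} groups form the smallest class that contains the f.g. subgroups of $G$, the f.g. abelian groups and the fundamental groups of compact surfaces, and is closed under forming finite graphs of groups with f.g. abelian edge groups.
\end{defn}

\begin{lem}\label{lem:constr}
Let $L$ be a $G$-limit group from which there is no infinite sequence of non-injective epimorphisms of $G$-limit groups. Then $L$ is constructible.
\end{lem}

\begin{proof}
Call a group \emph{good} if its f.g. subgroups are constructible and its abelian subgroups are f.g. Subgroups of good groups are good. The group $G$, the f.g. abelian groups and the surface groups are good. We prove that $L$ is good. By noetherian induction, we may assume that its proper quotients that are $G$-limit groups are good. We may also assume that $L$ is non-abelian.

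We claim that $L$ has an acylindrical splitting with good vertex groups and f.g. abelian edge groups. If $L$ is a non-trivial free product, the factors are both subgroups and proper quotients of $L$, so they are good. Otherwise we take $\Lambda$. Its rigid vertex groups are good by Theorem \ref{thm:quot}. So all its non-abelian vertex groups are good, and all its edge groups are f.g. Hence its abelian vertex groups are f.g., and the claim follows.

A f.g. subgroup of $L$ inherits a decomposition as a finite graph of groups. The edge groups of this decomposition are f.g. abelian, so its vertex groups are f.g. subgroups of good groups. Thus the subgroup is constructible. By acylindricity, an abelian subgroup of the torsion-free group $L$ is cyclic or is conjugate into a vertex group. So it is f.g.
\end{proof}

\begin{thm}\label{thm:crit}
The group $G$ is equationally noetherian if and only if all its f.g. subgroups are finitely determined. In that case, every $G$-limit group is constructible.
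\end{thm}

\begin{proof}
Over an equationally noetherian group, every f.g. group is finitely determined. Conversely, assume that the f.g. subgroups of $G$ are finitely determined. By part 4 of Lemma \ref{lem:fd}, so are all the constructible groups.

Suppose that $G$ is not equationally noetherian. By part 2 of that lemma, some f.g. free group $F$ has a limit kernel whose quotient is not finitely determined. By part 3, the union of a chain of such kernels is again such a kernel. So Zorn's lemma gives a maximal one, $K$.

There is no infinite strictly increasing sequence of limit kernels that starts at $K$. Indeed, its union would have a finitely determined quotient, by the maximality of $K$, contrary to part 3. By Lemma \ref{lem:constr}, the group $F/K$ is constructible, and hence finitely determined. This contradiction shows that $G$ is equationally noetherian.

Now part 3 excludes all infinite strictly increasing sequences of limit kernels, so Lemma \ref{lem:constr} applies to every $G$-limit group.
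\end{proof}

\section{Equationally Noetherian Tarski Monsters}\label{sec:main}

We fix $\Gamma$ and $B$ as in the Main Theorem.

\begin{lem}\label{lem:seq}
There are continuum many pairwise non-isomorphic non-abelian quotients $G$ of $\Gamma$, in which the elements of $B$ stay non-trivial, so that:
\begin{enumerate}
\item $G$ is the direct limit of a sequence of epimorphisms $\Gamma_1\to\Gamma_2\to\cdots$ of torsion-free hyperbolic groups with the lifting property, and $\Gamma_1$ has property (T).
\item Any two non-commuting elements generate $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be a non-cyclic torsion-free hyperbolic group with property (T), for example a torsion-free uniform lattice in $Sp(2,1)$. Add to $B$ a non-trivial commutator from each factor of $\Gamma*\Delta$. Finitely many applications of Theorem \ref{thm:lift} give a torsion-free hyperbolic quotient $\Gamma_1$ of $\Gamma*\Delta$, onto which both factors surject, and in which the image $B_1$ of $B$ avoids the identity.

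List the f.p. groups as $P_1,P_2,\dots$, and the triples of elements of $\Gamma_1$ as $(x_n,y_n,a_n)$. Suppose that $\Gamma_n$ and a finite set $B_n\subset\Gamma_n\setminus\{1\}$ are given. Put $H=\langle x_n,y_n\rangle\leq\Gamma_n$ if this subgroup is non-abelian, and $H=\Gamma_n$ otherwise. Apply Theorem \ref{thm:lift} to $H$, $a_n$, $B_n$ and $P_1*\dots*P_n$. This gives $\Gamma_{n+1}$, and we let $B_{n+1}$ be the image of $B_n$.

Let $G$ be the direct limit. A homomorphism $P_k\to G$ comes from a homomorphism to $\Gamma_m$ for some $m\geq k$, and this lifts step by step to $\Gamma_k$. So the lifting property holds. Two elements that do not commute in $G$ do not commute in any $\Gamma_n$, so part 2 holds. The set $B_1$ survives in $G$, so $G$ is non-abelian.

Finally, each step can be made in two ways. Make it once, and let $\kappa$ be a non-trivial element of the kernel. For the second way, add $\kappa$ to $B_n$ before making the step. Then $\kappa$ dies in the first case, and survives in the limit in the second. So different sequences of choices give different normal subgroups of $\Gamma_1$. A countable group is a quotient of $\Gamma_1$ in only countably many ways, and hence we obtain continuum many isomorphism types.
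\end{proof}

\begin{lem}\label{lem:monster}
Let $G$ be as in Lemma \ref{lem:seq}. Then $G$ is simple, its proper subgroups are cyclic, and it is finitely determined over itself.
\end{lem}

\begin{proof}
For every $n$, there are only finitely many conjugacy classes of homomorphisms $\Gamma_1\to\Gamma_n$. Otherwise, rescaling gives an action of $\Gamma_1$ on a real tree with no global fixed point, which property (T) excludes.

By the lifting property, there are only finitely many conjugacy classes of homomorphisms $\Gamma_1\to G$. For each class that does not factor through the natural map $\pi:\Gamma_1\to G$, choose an element of $\ker\pi$ that it does not kill. Let $P$ be the quotient of $\Gamma_1$ by these finitely many elements. Every homomorphism $P\to G$ factors through the natural epimorphism $P\to G$. So $G$ is finitely determined.

Next, let $g\in\Gamma_1$ with $\pi(g)\neq1$, and let $C$ be the centralizer of $\pi(g)$. Choose $n$ so that all the homomorphisms from $\langle\Gamma_1,z\mid[z,g]=1\rangle$ to $G$ lift to $\Gamma_n$. Let $\pi_n:\Gamma_n\to G$ be the natural map, and let $f_1,\dots,f_k$ represent the conjugacy classes of homomorphisms $\Gamma_1\to\Gamma_n$.

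For $x\in C$, lift the homomorphism that extends $\pi$ by $z\mapsto x$. We obtain an index $i$ and an element $\gamma\in G$ so that
\[
\pi=\gamma\,(\pi_n\circ f_i)\,\gamma^{-1}\qquad\text{and}\qquad x\in\gamma\,\pi_n(E_i)\,\gamma^{-1}\,,
\]
where $E_i$ is the centralizer of $f_i(g)$. Since $f_i(g)\neq1$, the group $E_i$ is cyclic. Since $G$ is non-abelian and CSA, its center is trivial, so $\gamma$ is determined by $i$. Thus the torsion-free abelian group $C$ is covered by finitely many cyclic groups, and hence it is cyclic.

By part 2 of Lemma \ref{lem:seq}, every proper subgroup of $G$ is abelian, and so it is cyclic. A non-abelian CSA group has no non-trivial abelian normal subgroup. Therefore $G$ is simple.
\end{proof}

\begin{thm}
Every group $G$ from Lemma \ref{lem:seq} satisfies the conclusions of the Main Theorem.
\end{thm}

\begin{proof}
The group $G$ is torsion-free and $2$-generated, and it has property (T) as a quotient of $\Gamma_1$. Together with Lemma \ref{lem:monster}, this gives the first conclusion. The abelian subgroups of $G$ are cyclic. Every subgroup of $G$ is cyclic or is $G$ itself, and so it is finitely determined. By Theorem \ref{thm:crit}, $G$ is equationally noetherian.
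\end{proof}

\end{document}
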